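\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Conditional Elekes-Szab\'{o} Bound over the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makhul, Roche-Newton, Stevens and Warren deduced from the Uniformity Conjecture an Elekes-Szab\'{o} type bound for the zeroes of $F=q(x,y,z)^2-p(x,y)$ on a product $A\times B\times C\subset\Q^3$. We give a short direct proof of their theorem, which needs neither H\"{o}lder's inequality nor any count of degenerate tuples. It also gives more: outside one case, in which their bound is trivial, two of its four terms can be replaced by $|B|$. In particular, the term recording common roots is not needed.
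\end{abstract}

\section{Introduction}

A polynomial in three variables can vanish at about $N^2$ points of a product of three $N$-element sets, as $x+y-z$ does on arithmetic progressions. Elekes and Szab\'{o} \cite{ES} showed that an irreducible polynomial involving all three variables can come close to this only if it encodes a group law. For the remaining polynomials, Raz, Sharir and de Zeeuw \cite{RSZ} proved the bound $O(N^{11/6})$, and Solymosi and Zahl \cite{SZ} improved this to $O(N^{12/7})$ for sets of real numbers.

Over the rationals, arithmetic can force a saving even when a group law is present, as for $z^2-x-y$. Makhul, Roche-Newton, Stevens and Warren \cite{MRSW} proved a general conditional theorem of this kind. The purpose of this note is to simplify its proof.

We write $Z(F)$ for the zero set of $F$. The notation $X\ll Y$, or $X=O(Y)$, means that $X\leq cY$ for a constant $c$, and subscripts list the parameters on which $c$ may depend. A \emph{square} is the square of a rational number, possibly zero.

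\subsection{The Uniformity Conjecture and Hyperelliptic Curves}

Caporaso, Harris and Mazur \cite{CHM} showed that the following statement is a consequence of the Bombieri-Lang conjecture.

\begin{conjecture}[Uniformity Conjecture over $\Q$]
For each $g\geq 2$ there is a number $B_g$ which bounds the number of rational points on every smooth curve of genus $g$ defined over $\Q$.
\end{conjecture}

If $f\in\Q[y]$ has degree $n\geq5$ and no repeated roots, then $w^2=f(y)$ is a smooth affine curve of genus $g=\lfloor (n-1)/2\rfloor\geq2$. The conjecture therefore implies that $f(b)$ is a square for at most $B_g$ rational numbers $b$. This is all we use.

Such curves were applied to additive questions about squares by Cilleruelo and Granville \cite{CG}, by Alon, Angel, Benjamini and Lubetzky \cite{AABL}, and by Shkredov and Solymosi \cite{SS}. In particular, \cite{SS} combines the conjecture with the K\H{o}v\'{a}ri-S\'{o}s-Tur\'{a}n theorem \cite{KST} to show that, for sets of integers with $5\leq|A|\leq|B|$, the sum $a+b$ is a square for $O(|A||B|^{4/5}+|B|)$ pairs $(a,b)\in A\times B$. For a general polynomial $p(x,y)$ in place of $x+y$ there is a further difficulty, since the polynomials $p(a,y)$ may share roots or drop in degree.

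\section{Main Results}

\subsection{An Elekes-Szab\'{o} type theorem}

The following is the main theorem of \cite{MRSW}.

\begin{theorem}[Makhul - Roche-Newton - Stevens - Warren]\label{thm:main}
Assume the Uniformity Conjecture. Let $q\in\Q[x,y,z]$ and $p\in\Q[x,y]$, and suppose that $F=q^2-p$ has degree $d$, that $\partial F/\partial z\neq0$, and that $d_p:=\deg_y p\geq1$. Put $s=\lceil 5/d_p\rceil$. Let $A,B,C\subset\Q$ be finite sets such that none of the polynomials $p(a,y)$, $a\in A$, has a repeated root. Then
\begin{equation}\label{eq:main}
|Z(F)\cap (A\times B\times C)|\ll_d |A||B|^{1-1/s}+|A|^{1-1/s}|B|+|M_{A,p}|^{1/s}|B|+L_F|C|.
\end{equation}
Here $M_{A,p}$ is the set of tuples $(a_1,\dots,a_s)$ of distinct elements of $A$ for which two of the polynomials $p(a_i,y)$ share a complex root, and $L_F$ is the number of $(a,b)\in A\times B$ with $F(a,b,z)\equiv0$.
\end{theorem}

We prove a sharper and simpler statement, from which Theorem \ref{thm:main} follows at once.

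\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, suppose that either $s=1$ or there is no $r\in\C$ with $p(x,r)\equiv0$. Then
\[
|Z(F)\cap (A\times B\times C)|\ll_d |A||B|^{1-1/s}+|B|+L_F|C|.
\]
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It sets aside the $a$ for which $p(a,y)$ drops in degree and counts their contribution separately. It then applies H\"{o}lder's inequality to a bipartite graph, and divides the resulting sum over $s$-tuples into three parts, each with its own estimate. The two middle terms of \eqref{eq:main} come from two of these parts.

One observation replaces all of these steps. When $|A|^s\leq|B|$ there are at most $|B|$ hyperelliptic curves of the form $w^2=p(a_1,y)\cdots p(a_s,y)$, and for each $b$ they account for all but $O_d(1)$ of the square values $p(a,b)$. This gives a linear bound, and a larger set $A$ is simply cut into pieces.

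The curves themselves are those of \cite{MRSW}. Some input of this strength is unavoidable, because the conclusion of Theorem \ref{thm:main} implies uniformity for hyperelliptic curves. Indeed, take $F=z^2-f(y)$ with $f$ squarefree of degree $d\geq5$, take a finite set $B$ on which $f$ is a square, let $C$ hold the square roots, and take $|A|=|B|$. Then \eqref{eq:main} gives $|B|^2\ll_d|B|$.

Our counting also has precedents. Linear bounds for very unbalanced Zarankiewicz problems go back to \v{C}ul\'{\i}k \cite{Culik}, and cutting a configuration into pieces on which a crude bound becomes efficient is standard in incidence geometry \cite{CEGSW}. Solymosi and Zahl \cite{SZ} avoid degenerate tuples by excluding boundedly many choices, as we do below.

\subsection{An application to discrete geometry}

To apply Theorem \ref{thm:main} one must estimate $|M_{A,p}|$, which in \cite{MRSW} is done by comparing the roots of different polynomials $p(a,y)$. With Theorem \ref{thm:sharp} it is enough to look at one coefficient of $p$. We illustrate this with distances from two points, writing $D(u,P)=\{\|u-t\|:t\in P\}$.

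\begin{corollary}\label{cor:dist}
Assume the Uniformity Conjecture. If $P\subset\Q^2$ is finite and $u,v\in\Q^2$ are distinct, then
\[
|P|\ll |D(u,P)||D(v,P)|^{2/3}+|D(v,P)|.
\]
\end{corollary}

This recovers the bound $\max\{|D(u,P)|,|D(v,P)|\}\gg|P|^{3/5}$ of \cite{MRSW}, where the second term on the right is $|D(u,P)|^{2/3}|D(v,P)|$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}

We may assume that $A$ and $B$ are non-empty. Let
\[
S=\{(a,b)\in A\times B: p(a,b)\text{ is a square}\}.
\]
Every zero $(a,b,c)$ of $F$ in $A\times B\times C$ has $(a,b)\in S$, and a pair $(a,b)$ extends to at most $d$ zeroes unless $F(a,b,z)\equiv0$. Hence
\begin{equation}\label{eq:reduce}
|Z(F)\cap (A\times B\times C)|\leq d|S|+L_F|C|.
\end{equation}
Since $2q\,\partial q/\partial z=\partial F/\partial z\neq0$, we have $\deg q<d$, and so $\deg p\leq2d$. Also $(s-1)d_p\leq4$, so that $5\leq sd_p\leq 2d+4$. By the Uniformity Conjecture there is thus a number $U=U(d)$ such that every $f\in\Q[y]$ of degree $sd_p$ without repeated roots is a square at no more than $U$ rational numbers.

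\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first treat small subsets of $A$.

\begin{claim}
If $A'\subseteq A$ and $|A'|^s\leq|B|$, then $|S\cap(A'\times B)|\leq(U+10d)|B|$.
\end{claim}

Call a tuple $(a_1,\dots,a_k)$ of elements of $A'$ \emph{separated} if the polynomials $p(a_i,y)$ all have degree $d_p$ and no two of them share a complex root. Its entries are then distinct, because $d_p\geq1$.

For each separated $s$-tuple and each $b$ with $(a_1,b),\dots,(a_s,b)\in S$, \emph{mark} the pair $(a_1,b)$. The product $p(a_1,y)\cdots p(a_s,y)$ has degree $sd_p$, has no repeated roots, and is a square at every such $b$. So each tuple marks at most $U$ pairs, and at most $U|A'|^s\leq U|B|$ pairs are marked in all.

Now fix $b\in B$, and let $N$ be the set of $a\in A'$ for which $(a,b)$ lies in $S$ but is unmarked. Choose a longest separated tuple $(a_1,\dots,a_k)$ of elements of $N$, allowing $k=0$. Then $k\leq s-1$, since otherwise $(a_1,b)$ would be marked. The polynomials $p(a_i,y)$ therefore have at most $(s-1)d_p\leq4$ roots between them, and none if $s=1$. As the tuple cannot be extended, each $a\in N$ is a zero of the coefficient of $y^{d_p}$ in $p$, or of $p(x,r)$ for one of these roots $r$. These are at most five polynomials in $x$, each of degree at most $2d$, and by hypothesis none is identically zero. Thus $|N|\leq10d$, and the claim follows.

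Finally, put $m=\lfloor|B|^{1/s}\rfloor\geq\frac12|B|^{1/s}$, and cut $A$ into at most $|A|/m+1$ pieces of size at most $m$. Applying the claim to each piece gives
\[
|S|\leq(U+10d)\left(2|A||B|^{1-1/s}+|B|\right),
\]
and \eqref{eq:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
When Theorem \ref{thm:sharp} applies, it implies \eqref{eq:main}. Otherwise $s\geq2$ and all the polynomials $p(a,y)$ vanish at the same $r$. Then every $s$-tuple of distinct elements of $A$ lies in $M_{A,p}$, so $|A|\leq s+|M_{A,p}|^{1/s}$. As $s\leq5$, the bound \eqref{eq:main} follows from \eqref{eq:reduce} and the trivial estimate $|S|\leq|A||B|$.
\end{proof}

\begin{remark}
When $d_p=1$, the same proof gives Theorem \ref{thm:sharp} with $s=4$ in place of $s=5$, which lowers the exponent of the main term from $9/5$ to $7/4$ when $|A|=|B|$. We need only check that a separated $4$-tuple marks boundedly many pairs. Write $p(a_i,y)=\lambda_i(y-r_i)$, with $\lambda_i\neq0$ and the $r_i$ distinct. If all four are squares at $b$, then $b=r_1+t^2/\lambda_1$ for some $t\in\Q$ at which
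\[
\prod_{i=2}^4\lambda_i\left(t^2/\lambda_1+r_1-r_i\right)
\]
is a square. This sextic in $t$ has distinct roots, so there are at most $B_2$ such $b$. The substitution is the one in \cite[Lemma 6]{SS}, which follows \cite{CG}.
\end{remark}

\section{Proof of the application to discrete geometry}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
We may assume that $P$ is non-empty and that $u=0$. Put $\delta=\|v\|^2>0$. To each non-zero $t\in P$ attach the rational triple
\[
(a,b,c)=\left(\|t\|^2,\ \|t-v\|^2,\ 2\det(t,v)\right),
\]
and let $A$, $B$, $C$ be the sets of values taken by the three coordinates. Since $2\langle t,v\rangle=a+\delta-b$, the triple determines $t$. The identity $\langle t,v\rangle^2+\det(t,v)^2=a\delta$ shows that it is a zero of
\[
F=z^2-p(x,y),\qquad p(x,y)=4\delta x-(x+\delta-y)^2.
\]
Here $d=d_p=2$, $s=3$ and $L_F=0$. For $a\in A$ the roots of $p(a,y)$ are distinct, because $\delta a\neq0$. The coefficient of $x^2$ in $p(x,r)$ is $-1$ for every $r$. So Theorem \ref{thm:sharp} applies and gives $|P\setminus\{0\}|\ll|A||B|^{2/3}+|B|$. As $|A|\leq|D(u,P)|$ and $|B|\leq|D(v,P)|$, the result follows.
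\end{proof}

\end{document}
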